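# A Bernstein theorem for harmonic morphisms from hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexified fibres of a harmonic morphism are ruled by null lines. We study these lines to show that, in every dimension $n\ge3$, 1) any harmonic morphism from hyperbolic $n$-space to a hyperbolic Riemann surface, in particular any bounded complex-valued one, is an orthogonal projection onto a totally geodesic plane followed by a holomorphic map, 2) any non-constant harmonic morphism to a hyperbolic space of dimension at least three is an orthogonal projection followed by an isometry. Nothing is assumed about critical points, fibres or boundary values.

## 1. Introduction

The purpose of this paper is to find all globally defined harmonic morphisms between real hyperbolic spaces. Firstly, we show (Theorem 6.3) that

*for $n\geq 3$, any harmonic morphism from $\mathbf H^n$ to a hyperbolic Riemann surface is the orthogonal projection onto a totally geodesic $\mathbf H^2$, suitably oriented, followed by a holomorphic map.*

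Secondly, we deduce that the only non-constant harmonic morphisms $\mathbf H^n\to\mathbf H^k$ with $k\ge3$ are orthogonal projections, up to isometries (Theorem 6.6). We also describe the harmonic morphisms from complete hyperbolic manifolds to hyperbolic Riemann surfaces (Corollary 6.5).

We now explain the background and the method.

A *harmonic morphism* is a map which pulls back local harmonic functions to harmonic functions; equivalently [10, 12], it is harmonic and horizontally weakly conformal. Write
$$\mathbf H^n=\{x=(x_0,X):x_0>0,\ X\in\mathbf R^{n-1}\},\qquad m=n-2 .$$
Then $\phi:\mathbf H^n\to\mathbf C$ is a harmonic morphism if and only if
$$\nabla\phi\cdot\nabla\phi=0,\qquad x_0\,\Delta\phi=m\,\partial_0\phi .\tag{1}$$
Here $\nabla$ and $\Delta$ are Euclidean and the dot product is complex bilinear. The *orthogonal projection* onto the $(x_0,X_1)$-plane is the solution
$$\pi(x)=X_1+\mathrm i\sqrt{x_0^2+X_2^2+\dots+X_{n-1}^2}\,,\tag{2}$$
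with values in the upper half-plane.

*Bernstein theorems* assert that globally defined harmonic morphisms are far scarcer than local ones. Baird and Wood proved such theorems for $\mathbf R^3$ and $S^3$ [5] and for $\mathbf H^3$ [6]; the latter contains the case $n=3$ of our result. In dimension three the fibres are automatically geodesics. For $\mathbf R^4$ and $S^4$ see Wood [15] and Ville [14], and for maps $\mathbf R^n\to\mathbf R^k$ with $k\ge3$ see [1]. Gudmundsson [11] classified horizontally homothetic harmonic morphisms between space forms on the assumption that the fibres are totally geodesic and the horizontal distribution is integrable.

Hyperbolic space of dimension at least four is more flexible. Local solutions on $\mathbf H^4$ come from arbitrary complex surfaces in twistor space [4, 15]. Baird and Wood [7] showed that every real-analytic horizontally conformal submersion on a domain of $\mathbf R^3$ is the boundary value of such a solution, and related these maps to shear-free ray congruences. Among their examples is (2), whose boundary values give the foliation by circles around an axis. Our theorem says that it is the only foliation which comes from a bounded solution on the whole of $\mathbf H^4$. Twistor surfaces are not available in general dimension, but null rays are, and they are our main tool.

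In §2 we extend $\phi$ to a tube in $\mathbf C^n$, where its level sets are ruled by null lines. In §3 we show that, under a suitable bound on the height of a fibre, the *real* directions of these lines fill at least half of a sphere. For a bounded fibre, equality forces it to be totally geodesic. In §4 we show that the real directions seen when zooming in at a boundary point are disjoint from those seen after inverting in that point. Each set then has measure exactly one half. This use of two disjoint subsets of a sphere is borrowed from Friedland and Hayman [9].

To apply this we need a boundary point at which to zoom in, and fibres with components which stay away from it. Boundedness of $\phi$ supplies the point in §5 and the components in §6. The examples in §7 show that the hypotheses cannot be dropped.

## 2. Complexification and rays

### 2.1 The tube

We identify $\mathbf R^{n-1}$ with $\{x_0=0\}$ and put $e_0=(1,0)$. For $z=(z_0,Z)=x+\mathrm iy\in\mathbf C^n$ consider the real disc
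$$D(z)=\{x+w:\ w\in\mathbf R^n,\ w\cdot y=0,\ |w|\le|y|\}.$$
Its rim is the set of real points $a$ with $(z-a)\cdot(z-a)=0$, a classical way of picturing a complex point. The least value of $x_0$ on $D(z)$ is
$$h(z)=\operatorname{Re}z_0-|\operatorname{Im}Z| .$$
The convex set $T=\{h>0\}$ is a copy of the forward tube of Minkowski space; it is also the crown domain of $\mathbf H^n$ [2]. By a *solution* we mean a holomorphic function on $T$ which satisfies (1). We use the same letter for its restriction to $\mathbf H^n$.

**Lemma 2.1.** *Any bounded harmonic morphism $\mathbf H^n\to\mathbf C$ extends to a solution. Isometries of $\mathbf H^n$ extend to biholomorphisms of $T$, and so act on solutions.*

**Proof.** A bounded harmonic function is the integral of a bounded function of $a\in\mathbf R^{n-1}$ against the Poisson kernel $\big(z_0/((z-a)\cdot(z-a))\big)^{n-1}$. This integral is holomorphic on $T$.

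Horizontal Euclidean motions and dilations clearly preserve $T$. For the inversion $I(z)=z/(z\cdot z)$ we have
$$(Iz-Ia)\cdot(Iz-Ia)=\frac{(z-a)\cdot(z-a)}{(z\cdot z)(a\cdot a)} .$$
Thus $I$ carries the rim of $D(z)$ onto that of $D(Iz)$, and so preserves $T$. These maps generate the isometry group. ∎

### 2.2 Null hypersurfaces

Call a closed complex submanifold of $T$ of codimension one a *null hypersurface* if its normal is everywhere null. Regular level sets of solutions are examples. Regular values will always refer to the function on $T$.

**Lemma 2.2.** *A null hypersurface $M$ admits a deformation retraction $r:M\to M\cap\mathbf H^n$ with $r(z)\in D(z)$. In particular, the components of $M$ correspond bijectively to those of its real part.*

**Proof.** Write the normal at $z=x+\mathrm iy$ as $v_1+\mathrm iv_2$, with $v_1,v_2$ real and orthonormal, and put
$$w=(v_1\cdot y)v_2-(v_2\cdot y)v_1 .$$
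This is independent of the choice of normal, and $(v_1+\mathrm iv_2)\cdot(w-\mathrm iy)=0$. So $w-\mathrm iy$ is a smooth vector field tangent to $M$.

Along its flow, $y(t)=e^{-t}y(0)$, while $\dot x$ is perpendicular to $y$ and $|\dot x|\le|y(t)|$. Hence the discs $D(z(t))$ are nested. The flow therefore stays in a compact subset of $T$, exists for all $t\ge0$, and converges locally uniformly to a real point of $D(z)$. ∎

**Corollary 2.3.** *If $f$ is holomorphic on $T$ with null gradient, then $f(z)\in f(D(z))$ for all $z\in T$.*

**Proof.** On regular level sets this follows from the lemma. If $f$ is not constant, their union is dense by Sard's theorem and the open mapping theorem, and we pass to the limit. ∎

We shall use two consequences repeatedly.

Firstly, upper bounds for the real part of a solution pass from $\mathbf H^n$ to $T$. So a sequence of solutions which is bounded at $e_0$, and whose real parts are locally uniformly bounded above on $\mathbf H^n$, has a subsequence converging locally uniformly on $T$.

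Secondly, nullity is invariant under complex translations. So, for $Y\in\mathbf R^{n-1}$ and $t\ge|Y|$, Lemma 2.2 and Corollary 2.3 hold in the smaller tube
$$T_{t,Y}=T+(t,\mathrm iY)\subset T,$$
with $\mathbf H^n$ replaced by the slice $\{(x_0,X+\mathrm iY):x_0>t\}$.

### 2.3 Rays

Let $\phi$ be a solution and $V=\nabla\phi$. Differentiating $V\cdot V=0$ gives
$$(\operatorname{Hess}\phi)V=0.\tag{3}$$
Hence $V$ and $\phi$ are constant on the convex set $(z+\mathbf CV(z))\cap T$. When $\partial_0\phi(z)\ne0$ we call this set a *ray* of $\phi$. We can then write
$$V=\partial_0\phi\,(1,\mathrm i\omega),\qquad \omega\cdot\omega=1,$$
and the ray lies on the line
$$s\mapsto(s,\ \xi+\mathrm is\omega),\qquad \xi=Z-\mathrm iz_0\omega .\tag{4}$$
We call $\omega$ its *direction* and $\xi$ its *focus*. The quantity $\sigma=\mathrm i\,\xi\cdot\omega=z_0+\mathrm i\,\omega\cdot Z$ is constant along it.

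The next lemma is a form of the Sachs equations. For the analogous nilpotency in flat space, see [16].

**Lemma 2.4.** *Near a point where $\partial_0\phi\ne0$, the rays in a level set are parametrized holomorphically by their directions, which fill an open subset of the quadric $\omega\cdot\omega=1$. Extend $\sigma(\omega)$ homogeneously with degree one. Then $\nabla\sigma=\mathrm i\xi$ and $\operatorname{Hess}\sigma$ is nilpotent. In particular, $\sigma$ is harmonic.*

**Proof.** The level set meets $\{z_0=\text{const}\}$ in a hypersurface of $\mathbf C^{n-1}$ with unit normal $\omega$. Let $W=\mathrm i\,d\omega$, acting on its $m$-dimensional tangent space $\omega^\perp$. As $\partial_0\phi$ is constant along rays, $\Delta\phi=\partial_0\phi\,\operatorname{tr}W$. So (1) gives $\operatorname{tr}W=m/z_0$.

Moving along the rays from $z_0$ to $z_0+s$ replaces $W$ by $W(1+sW)^{-1}$. The eigenvalues $\kappa_j$ of $W$ therefore satisfy
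$$\sum_{j=1}^m\frac{\kappa_j}{1+s\kappa_j}=\frac m{z_0+s}$$
for all small $s$. Comparing poles, they all equal $1/z_0$.

Thus $\omega$ is a local coordinate, and $d\xi=\mathrm i(W^{-1}-z_0)\,d\omega$ with $W^{-1}-z_0$ nilpotent. Since $\omega\cdot d\xi=0$, we have $d\sigma=\mathrm i\,\xi\cdot d\omega$. Together with Euler's relation this gives $\nabla\sigma=\mathrm i\xi$, and the rest follows. ∎

The implicit function theorem now gives:

**Corollary 2.5.** *Suppose that solutions $\phi_j$ converge locally uniformly to $\phi$, and that $\phi$ has a ray with direction $\omega$ and focus $\xi$. Then, for large $j$, $\phi_j$ has a ray with the same direction $\omega$ and with focus $\xi_j\to\xi$.*

Let $S$ be the unit sphere of $\mathbf R^{n-1}$, with its measure normalized so that $|S|=1$. Call a ray *real* if $\omega\in S$, and put
$$E(\phi)=\{\text{directions of real rays of }\phi\}.$$
This is an open subset of $S$, unchanged by horizontal translations and by dilations. For $\omega\in S$, the supremum of $h$ on the line (4) is
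$$\rho=\operatorname{Re}\sigma=-\,\omega\cdot\operatorname{Im}\xi .$$
So the line meets $T$ exactly when $\rho>0$. By translation, it meets $T_{t,Y}$ exactly when $\rho+\omega\cdot Y>t$.

**Example 2.6.** For $\operatorname{Im}\xi\ne0$, the cone
$$C_\xi=\{z\in T:\ z_0^2+(Z-\xi)\cdot(Z-\xi)=0\}$$
is a null hypersurface all of whose rays have focus $\xi$. Their real directions form the hemisphere $\omega\cdot\operatorname{Im}\xi<0$. The real part of $C_\xi$ is a totally geodesic $\mathbf H^{n-2}$, so $C_\xi$ is connected by Lemma 2.2. An isometry carries such a cone to another one or to a null hyperplane $\{a\cdot Z=\text{const}\}$. We call these cones and hyperplanes *flat*.

## 3. The directions of the real rays

Call a solution $\phi$ *capped* if
$$k(t)=\sup\{\operatorname{Re}\phi(x):\ x\in\mathbf H^n,\ x_0\ge t\}$$
is finite for every $t>0$ and is not constant. For example, $\mathrm i\pi$ is capped.

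We need two facts from analysis.

**(FK)** *If $0\le s\in W^{1,2}(S)$ and $|\{s>0\}|\le\frac12$, then $\int|\nabla s|^2\ge m\int s^2$, with equality only if $s=(a\cdot\omega)_+$ for some vector $a$.* This is the Faber–Krahn inequality for the sphere [13, 9], with the case of equality in symmetrization from [8].

**(AE)** *A bounded subharmonic function can be touched from above by a quadratic polynomial at almost every point.* Indeed, its Laplacian is a measure, so it has a second-order Taylor polynomial in the $L^1$ sense almost everywhere [3]. The sub-mean value inequality converts this into a pointwise upper bound.

**Proposition 3.1.** *Let $\phi$ be a solution, and suppose that either*

*(a) $\phi$ is capped, or*

*(b) some component $M$ of a regular level set has real part bounded in $\mathbf R^n$.*

*Then $|E(\phi)|\ge\frac12$. If equality holds, then $E(\phi)$ is a hemisphere up to a null set and, in case (b), $M$ is flat.*

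**Proof.** In case (b), call the rays lying in $M$ *admissible*.

In case (a), add a constant to $\phi$ so that $k$ takes both signs. Let $\mathcal F$ be the closure, under locally uniform convergence, of the set of functions $\phi(z_0,Z+a)+\mathrm it$ with $a,t$ real. By Corollary 2.3, every $\psi\in\mathcal F$ satisfies $\operatorname{Re}\psi\le k\circ h$. Let $M$ be the union of the sets $\{\operatorname{Re}\psi\ge0\}$ for $\psi\in\mathcal F$, and call a ray of $\psi$ admissible if $\operatorname{Re}\psi\ge0$ on it.

In both cases $M$ has real points and $h$ is bounded on $M$. By Corollary 2.5, the directions of admissible real rays lie in $E(\phi)$.

*Step 1: highest points.* For $Y\in\mathbf R^{n-1}$ put
$$\tau(Y)=\sup\{\operatorname{Re}z_0:\ z\in M,\ \operatorname{Im}Z=Y\},$$
with $\tau(Y)=|Y|$ if there is no such $z$. We claim that
$$\rho+\omega\cdot Y\le\tau(Y)\quad\text{for every admissible real ray,}\tag{5}$$
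and that equality holds for some such ray whenever $\tau(Y)>|Y|$.

If (5) failed, the ray would meet $T_{\tau(Y),Y}$. Lemma 2.2 or Corollary 2.3, applied in that tube, would give a point $(x_0,X+\mathrm iY)\in M$ with $x_0>\tau(Y)$, which is impossible. The same reasoning shows that, in defining $\tau(Y)$, it suffices to use points with $z_0$ real. Suppose now that $\tau(Y)>|Y|$.

In case (b), these points form a bounded set, since their discs $D(z)$ have radius $|Y|$ and meet the real part of $M$. So the supremum is attained. The set $M\cap\{\operatorname{Im}z=(0,Y)\}$ is a real submanifold with normal plane spanned by $\operatorname{Re}V$ and $\operatorname{Im}V$. At a highest point this plane contains $e_0$. Hence $V$ is proportional to $(1,\mathrm i\omega)$ with $\omega$ real.

In case (a), invariance under translations and normality give $\psi\in\mathcal F$ with $\operatorname{Re}\psi\ge0$ at $(\tau(Y),\mathrm iY)$. On $T_{\tau(Y),Y}$ we have $\operatorname{Re}\psi<0$. So the $X$-derivatives of $\operatorname{Re}\psi$ vanish at this point. Its $x_0$-derivative does not, by Hopf's lemma in the half-plane $\operatorname{Re}z_0>\tau(Y)$. Since $\nabla\psi$ is null, the ray through the point is again real.

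In both cases $\rho=\operatorname{Re}(z_0+\mathrm i\omega\cdot Z)=\tau(Y)-\omega\cdot Y$, which proves the claim.

*Step 2: a subharmonic function.* For $\omega\in S$ take the supremum of $\rho$ over admissible rays of direction $\omega$, or $0$ if there is none. Let $s$ be the upper semicontinuous envelope of this function. By Step 1, $s$ is bounded, $s\not\equiv0$, and
$$s(\omega)+\omega\cdot Y\le\tau(Y).$$

Suppose that a smooth function $q$ on $S$ touches $s$ from above at $\omega_0$, and that $s(\omega_0)>0$. Put $Y=L\omega_0-\nabla q(\omega_0)$. For large $L$, the function $s(\omega)+\omega\cdot Y$ has a strict global maximum at $\omega_0$. The maximum value is $s(\omega_0)+L$, which exceeds $|Y|$.

By Step 1, there is then an admissible ray with direction $\omega_0$ and $\rho=s(\omega_0)$. The neighbouring rays in its level set are also admissible. So $\operatorname{Re}\sigma\le s\le q$ near $\omega_0$, with equality at $\omega_0$. By Lemma 2.4,
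$$(\Delta_S+m)q\ \ge\ (\Delta_S+m)\operatorname{Re}\sigma=0\qquad\text{at }\omega_0 .$$
If $s(\omega_0)=0$, then $q$ has a local minimum at $\omega_0$, and $(\Delta_S+m)q\ge0$ there too. Thus the homogeneous extension of $s$ of degree one is subharmonic away from the origin.

*Step 3: conclusion.* Since $s$ is bounded, Step 2 gives $s\in W^{1,2}(S)$ and $\int|\nabla s|^2\le m\int s^2$. By (FK), $|\{s>0\}|\ge\frac12$. By (AE) and Step 2, almost every point of $\{s>0\}$ lies in $E(\phi)$. Hence $|E(\phi)|\ge\frac12$.

If equality holds, then $s=(a\cdot\omega)_+$ almost everywhere, and hence everywhere by subharmonicity. So $E(\phi)$ is a hemisphere up to a null set.

In case (b), apply Step 2 with $q=a\cdot\omega$ at a point where this is positive. The harmonic function $\operatorname{Re}\sigma-a\cdot\omega$ has a local maximum equal to zero, so it vanishes identically. For real $\omega$, the matrix $\operatorname{Hess}\sigma$ is therefore $\mathrm i$ times a real symmetric matrix. Being nilpotent, it is zero. So the focus $\xi$ is constant and $M$ shares an open set with $C_\xi$. Both are connected, so $M=C_\xi$. ∎

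## 4. Blow-ups and inversion

By a *blow-up* of a solution $\phi$ at $b\in\mathbf R^{n-1}$ we mean a locally uniform limit on $T$ of functions
$$\alpha_j\,\phi(b_j+\varepsilon_jz)+\beta_j ,\tag{6}$$
where $b_j\in\mathbf R^{n-1}$, $b_j\to b$, $\varepsilon_j\to0^+$, and $\alpha_j\ne0$, $\beta_j$ are complex constants. No relation between $\varepsilon_j$ and $|b_j-b|$ is required.

Consider an isometry which takes $b$ to another finite point. After rescaling at the points $b_j$, it converges to an orthogonal map fixing $e_0$. So it changes blow-ups only by that orthogonal map. We may therefore define, independently of the half-space model,
$$K=K(\phi)=\{b\in\partial\mathbf H^n:\ \phi\text{ has a capped blow-up at }b\}.$$

The next lemma expresses the fact that two level sets cannot cross.

**Lemma 4.1.** *If $\psi$ is a blow-up of $\phi$ at $0$, then $E(\psi)\subset E(\phi)$ and $E(\psi)\cap E(\phi\circ I)=\emptyset$.*

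**Proof.** Let $\psi$ have a real ray with direction $\omega_0$ and focus $\xi'$, so that $\rho'=-\omega_0\cdot\operatorname{Im}\xi'>0$. By Corollary 2.5, $\phi$ has rays on the lines
$$\ell_j(s)=(s,\ b_j+\varepsilon_j\xi_j'+\mathrm is\omega_0),\qquad \xi_j'\to\xi'.$$
This gives the first assertion.

Suppose that $\phi\circ I$ also has a ray of direction $\omega_0$. Let $\xi(\omega)$ and $\sigma(\omega)$ describe the neighbouring rays in its level set. Putting $s=1/t$ in (4) and inverting, we obtain the points
$$\nu(t,\omega)=\frac{(1,\ \mathrm i\omega+t\xi)}{2\sigma+t\,\xi\cdot\xi}\,.$$
Since $\operatorname{Re}\sigma(\omega_0)>0$, this map is holomorphic near $(0,\omega_0)$. As $\xi\cdot\omega_0\ne0$, the map $(t,\omega)\mapsto\mathrm i\omega+t\xi$ has invertible differential there. Hence $\nu$ parametrizes a germ of hypersurface $N$ which is transverse to the line $\ell(s)=(s,\mathrm is\omega_0)$ at $s_0=1/(2\sigma(\omega_0))$.

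A point of $N\cap T$ has $t\neq0$, because $z\cdot z\ne0$ on $T$. Its inverse lies on one of the rays we started with. So $\phi$ is constant on $N\cap T$.

The lines $\ell_j$ converge to $\ell$. For large $j$ they therefore meet $N$ transversely, at parameters $s_j\to s_0$. Since $\operatorname{Re}s_0>0$,
$$h(\ell_j(s_j))=\operatorname{Re}s_j-\big|(\operatorname{Re}s_j)\,\omega_0+\varepsilon_j\operatorname{Im}\xi_j'\big|=\varepsilon_j(\rho'+o(1))>0 .$$
So the point of intersection lies in $T$, on a ray of $\phi$. There $d\phi\neq0$, yet $d\phi$ annihilates both the ray and the tangent space of $N$. This contradicts transversality. ∎

**Proposition 4.2.** *Let $\phi$ be a solution with $\infty\in K$.*

*(i) Any component of a regular level set whose real part is bounded is flat.*

*(ii) Suppose that $K$ also has a finite point. Then there is $e\in S$ such that $E(\phi)$ equals $\{\omega\cdot e>0\}$ up to a null set. The same is true of $E(\psi)$ for every capped blow-up $\psi$ at a finite point.*

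*(iii) Let $b\in K$ be finite. Suppose that a sequence (6), taken at any finite point, has a capped limit, and that*
$$\varepsilon_j/|b_j-b|\to0,\qquad (b_j-b)/|b_j-b|\to v .$$
*Then $v=\pm e$. In particular, $K\subset\Gamma\cup\{\infty\}$ for a line $\Gamma$ parallel to $e$.*

**Proof.** The solution $\phi\circ I$ has a capped blow-up at $0$. By Lemma 4.1 and Proposition 3.1(a), $|E(\phi)|\le\frac12$. Then (i) follows from Proposition 3.1(b), and (ii) follows from $E(\psi)\subset E(\phi)$ and Proposition 3.1(a).

For (iii), take $b=0$. Let $\psi$ be the limit of the given sequence, and let $R$ be the reflection in $v^\perp$. Locally uniformly in $z$,
$$I\big(Ib_j+\varepsilon_j|b_j|^{-2}z\big)=b_j+\varepsilon_j\big(Rz+o(1)\big).$$
Hence $\psi\circ R$ is a limit of normalized translates and dilates of $\phi\circ I$. By Corollary 2.5, $RE(\psi)\subset E(\phi\circ I)$.

By Lemma 4.1, this set is disjoint from $E(\psi_0)$, where $\psi_0$ is a capped blow-up at $0$. By (ii) this forces $Re=-e$, that is, $v=\pm e$. Applying this to a capped blow-up at another finite point of $K$ gives the last statement. ∎

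## 5. Finding capped blow-ups

### 5.1 Points where the modulus approaches its supremum

**Lemma 5.1.** *Let $\phi_j$ be solutions. Suppose that*
$$\operatorname{Re}\phi_j+A_jx_0+a_j\log x_0+G_j\qquad(A_j>0,\ a_j\ge0)$$
*attains its maximum over a set $U_j\subset\mathbf H^n$ at $x^j=(\varepsilon_j,b_j)$. Assume that $\sup_{U_j}|\nabla G_j|=o(A_j)$, and that every compact subset of $\mathbf H^n$ lies in $(U_j-b_j)/\varepsilon_j$ for large $j$. Then a subsequence of*
$$\psi_j(z)=\frac{\phi_j(b_j+\varepsilon_jz)-\phi_j(x^j)}{A_j\varepsilon_j+a_j}$$
*converges to a capped solution.*

**Proof.** We may assume that $A_j\varepsilon_j/(A_j\varepsilon_j+a_j)\to\theta\in[0,1]$. We have $\psi_j(e_0)=0$ and, locally uniformly on $\mathbf H^n$,
$$\operatorname{Re}\psi_j\le\theta(1-x_0)-(1-\theta)\log x_0+o(1).$$
So a subsequence converges. The limit vanishes at $e_0$ and obeys the same bound, so it is capped. ∎

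**Lemma 5.2.** *Let $\phi_j$ be solutions with $\operatorname{Re}\phi_j<1$ and $\sup_j\operatorname{Re}\phi_j(e_0)<1$. Suppose that $y^j\in\mathbf H^n$, $y^j\to b\in\mathbf R^{n-1}$ and $\operatorname{Re}\phi_j(y^j)\to1$. Then the conclusion of Lemma 5.1 holds for some $b_j\to b$ and $\varepsilon_j\to0$.*

**Proof.** Put $P_j=1-\operatorname{Re}\phi_j$ and $U=\{0<x_0\le1,\ |X-b|\le1\}$. Harnack's inequality on $\mathbf H^n$ bounds $P_j(1,X)$ below for $|X-b|\le 1$. Harnack's inequality in the half-planes $\{(z_0,X):\operatorname{Re}z_0>0\}\subset T$ then gives $P_j\ge2cx_0$ on $U$, with $c>0$ independent of $j$.

Choose positive $a_j\to0$ with $a_j\log y_0^j\to0$. Then choose positive $\kappa_j\to0$ so slowly that $P_j(y^j)-a_j\log y^j_0=o(\kappa_j)$. The function
$$(P_j-cx_0)-a_j\log x_0+\kappa_j|X-b|^2$$
attains its minimum over $U$ at some point $(\varepsilon_j,b_j)$. Its three terms are non-negative, the first being at least $cx_0$, and its value at $y^j$ is $o(\kappa_j)$. Hence $\varepsilon_j\to0$ and $b_j\to b$. Now apply Lemma 5.1 with $A_j=c$ and $G_j=-\kappa_j|X-b|^2$. ∎

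For a non-constant solution with $\sup|\phi|=1$, put
$$K^*=\{b\in\partial\mathbf H^n:\ \limsup_{x\to b}|\phi(x)|=1\}.$$
This is non-empty by the maximum principle. Applying Lemma 5.2 to a rotation of $\phi$ gives:

**Corollary 5.3.** $K^*\subset K$.

### 5.2 A second point

The set $K^*$ can be a single point (Example 7.3). To find a second point of $K$ we use the following characterization of (2).

**Lemma 5.4.** *Let $\psi$ be a solution and $\ell$ a real affine function on $\mathbf R^n$ with $\partial_0\ell<0$. Suppose that $\operatorname{Re}\psi\le\ell$ on $\mathbf H^n$, with equality at some point $x^*$. Then, after a horizontal Euclidean motion, $\psi=\alpha\pi+\beta$ with $\alpha\ne0$.*

**Proof.** Scale so that $v_1=\nabla\ell$ is a unit vector. Then $\nabla\psi(x^*)=V=v_1+\mathrm iv_2$ with $v_1,v_2$ orthonormal. By Corollary 2.3,
$$\operatorname{Re}\psi(x+\mathrm iy)\le\max_{D(x+\mathrm iy)}\ell=\ell(x)+|v_1\wedge y|.\tag{7}$$
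At $z=x^*+s\overline V$ the right-hand side equals $\ell(x^*)+\operatorname{Re}s+|\operatorname{Re}s|$. So the function
$$\psi(x^*+s\overline V)-\psi(x^*)-2s$$
has non-positive real part for small $s$ with $\operatorname{Re}s\ge0$. It is also $O(s^2)$, so it vanishes identically.

Equality thus holds in (7) at these points. For $\operatorname{Re}s>0$ the right-hand side of (7) is smooth, and comparing differentials gives $\nabla\psi=V$. Following the rays through these points and continuing analytically, we obtain
$$\nabla\psi=V,\qquad\psi(z)=\psi(x^*)+V\cdot(z-x^*)$$
on the intersection of $T$ with the complex plane $x^*+\operatorname{span}(V,\overline V)$.

The real part $\Pi$ of this set is a half-plane with edge in $\mathbf R^{n-1}$. On $\Pi$ we have $\operatorname{Re}\psi=\ell$, and $\psi$ maps $\Pi$ isometrically onto a half-plane $\Omega\subset\mathbf C$. The rays through $\Pi$ have a common direction $\omega_0$. By Lemma 2.4, the focus of a neighbouring ray is a holomorphic function $\xi(\omega,c)$ of its direction and of the value $c$ of $\psi$, defined near $\{\omega_0\}\times\Omega$.

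For $x\in\Pi$ consider the solution $z\mapsto\big(\psi(X+x_0z)-\psi(x)\big)/x_0$. It vanishes at $e_0$, has gradient $V$ there, and its real part is at most $v_1\cdot(z-e_0)$ for real $z$. These solutions form a relatively compact family, and Lemma 2.4 applies to all their limits. Hence, for every multi-index $\mu\neq0$,
$$|\partial_\omega^\mu\xi(\omega_0,\psi(x))|\le C_\mu\,x_0\qquad(x\in\Pi).$$
So these holomorphic functions on $\Omega$ tend to zero along $\partial\Omega$, and therefore vanish.

It follows that $\xi$ depends only on $c$. By (4) it is an affine function of $c$, and it maps $\partial\Omega$ onto the edge of $\Pi$. Taking that edge as the $X_1$-axis, we have $\xi=(\alpha'c+\beta',0,\dots,0)$ with $\alpha'\ne0$. Near $\Pi$, equation (4) now gives
$$x_0^2+X_2^2+\dots+X_{n-1}^2+(X_1-\alpha'\psi-\beta')^2=0 .$$
This is the assertion, after reversing the $X_1$-axis if necessary. ∎

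**Proposition 5.5.** *For a non-constant bounded solution, $K$ has at least two points.*

**Proof.** Let $\sup|\phi|=1$. By Corollary 5.3 we may suppose that $K^*=\{\infty\}$, and we must find a finite point of $K$. On $U=\{x\in\mathbf H^n:|x|\ge1\}$ put
$$u=A|\phi|^2+G,\qquad G=-\log|x|+\delta\,x_0/|x|,\qquad0<\delta<1 .$$
The supremum of $|\phi|$ over $\{|x|\le2\}$ is less than $1$. So we can fix $A$, independently of $\delta$, such that the supremum of $u$ over $U$ exceeds its supremum over $\{1\le|x|\le2\}$. Note also that $u\to-\infty$ as $|x|\to\infty$.

For small $\delta$, the function $u$ has no interior local maximum. To see this, consider a critical point. There $|\nabla G|\ge1/|x|$, so $\lambda=|\nabla\operatorname{Re}\phi|\ge1/(2A|x|)$. The plane spanned by $\nabla\operatorname{Re}\phi$ and $\nabla\operatorname{Im}\phi$ contains $\nabla G$, and so makes an angle $O(\delta)$ with $x$. The trace of $\operatorname{Hess}G$ on this plane is therefore $O(\delta)/|x|^2$. The trace of $\operatorname{Hess}\phi$ on it is zero by (3). So the trace of $\operatorname{Hess}u$ on it is
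$$4A\lambda^2+O(\delta)/|x|^2\ \ge\ \big(A^{-1}-O(\delta)\big)/|x|^2>0 .$$

Fix such a $\delta$, and add a constant so that $\sup u=0$. Every maximizing sequence then has a subsequence converging to a point $b\in\mathbf R^{n-1}$ with $|b|\ge2$. We shall use the inequality
$$|\phi|^2\ge2\operatorname{Re}(\bar c\phi)-|c|^2,\tag{8}$$
in which equality holds where $\phi=c$. Let
$$L=\limsup_{x\in U,\ x_0\to0}u(x)/x_0\ \in[-\infty,0].$$

*Case 1: $L$ is finite.* Choose $x^j=(\varepsilon_j,b_j)$ realizing this upper limit. It is a maximizing sequence, so we may assume that $b_j\to b$. With $c_j=\phi(x^j)$, put
$$\psi_j(z)=2A\bar c_j\big(\phi(b_j+\varepsilon_jz)-c_j\big)/\varepsilon_j .$$
Then $\psi_j(e_0)=0$. By (8), locally uniformly on $\mathbf H^n$,
$$\operatorname{Re}\psi_j(x)\le\big(Le_0-\nabla G(b)\big)\cdot(x-e_0)+o(1).$$
The coefficient of $x_0$ is $L-\delta/|b|<0$. So a subsequence converges, and Lemma 5.4 applies to the limit. A multiple of the limit is capped, so $b\in K$.

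*Case 2: $L=-\infty$.* Choose $\delta_j\in(0,1)$ with $\delta_j\to0$ such that $u\le-2jx_0$ on $U_j=U\cap\{x_0\le\delta_j\}$. The function $u+jx_0+a_j\log x_0$, with $a_j>0$, attains its maximum over $U_j$ at some $x^j=(\varepsilon_j,b_j)$. If $a_j$ is small enough, this maximum is at least $-\delta_j$. Then $u(x^j)\ge-2\delta_j$ and $\varepsilon_j\le\delta_j/j$, so again we may assume that $b_j\to b$.

By (8), Lemma 5.1 applies with $\phi_j=2A\overline{\phi(x^j)}\,\phi$, $A_j=j$ and $G_j=G$. Hence $b\in K$. ∎

## 6. The Bernstein theorem

### 6.1 Boundary values along a line

Fatou's theorem for harmonic functions gives no information along a line in $\mathbf R^{n-1}$. A conservation law on the tube provides a substitute.

**Lemma 6.1.** *Let $\phi$ be a solution with $|\phi|<1$, and let $\Gamma\subset\mathbf R^{n-1}$ be a line. Then, for almost every $p\in\Gamma$, the function $\phi(x_0,p)$ has at most one cluster value of modulus one as $x_0\to0$.*

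**Proof.** For $0<u\le v$ put
$$F(u,v)=\int_S\phi\Big(\frac{u+v}2,\ p+\mathrm i\,\frac{v-u}2\,\omega\Big)\,d\omega,\qquad w(u,v)=\Big(\frac{v-u}{v+u}\Big)^m .$$
Averaging the second equation of (1) gives
$$F_{uv}=\frac{m\,(vF_v-uF_u)}{v^2-u^2}.$$
This says that the form $w\,(F_v\,dv-F_u\,du)$ is closed. It vanishes on the diagonal. Integrating it round the triangle $\varepsilon\le u\le v\le1$, and then integrating by parts, we get
$$\int_1^{1/\varepsilon}F(\varepsilon,\varepsilon v)\,w_v(1,v)\,dv=2w(\varepsilon,1)F(\varepsilon,1)+\int_\varepsilon^1F(u,1)\,w_u(u,1)\,du .\tag{9}$$

Suppose that $\phi(\varepsilon_j,p)\to c$, where $\varepsilon_j\to0$ and $|c|=1$. By the maximum principle, $\phi(p+\varepsilon_jz)\to c$ locally uniformly on $T$. As $w_v(1,v)\,dv$ is a probability measure on $(1,\infty)$, the left-hand side of (9) tends to $c$ along this sequence. So it suffices to show that the right-hand side converges as $\varepsilon\to0$, for almost every $p$. The last integral clearly converges, so we need only consider $F(\varepsilon,1)$.

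By Fatou's theorem in the variable $z_0$, the limit of $\phi(\varepsilon+\mathrm it,X)$ as $\varepsilon\to0$ exists for almost every $(t,X)\in\mathbf R^n$. The map
$$\Gamma\times S\times\mathbf R\to\mathbf R^n,\qquad(p,\omega,t)\mapsto(t,\ p-t\omega)$$
is a local diffeomorphism off a null set. Hence, for almost every $(p,\omega)$, the uniformly bounded holomorphic functions
$$\zeta\mapsto\phi(\varepsilon+\zeta,\ p+\mathrm i\zeta\omega)\qquad(\operatorname{Re}\zeta\ge0)$$
converge almost everywhere on the imaginary axis as $\varepsilon\to0$. By the Poisson formula they converge locally uniformly for $\operatorname{Re}\zeta>0$. Taking $\zeta=(1-\varepsilon)/2$ and integrating over $\omega$ shows that $F(\varepsilon,1)$ converges. ∎

### 6.2 Maps to surfaces

**Proposition 6.2.** *The regular level sets of a non-constant bounded solution have uncountably many flat components.*

**Proof.** Normalize $\phi$ so that the smallest closed disc containing its image is the unit disc. Then the closure of the image contains two distinct points $c^+$ and $c^-$ of modulus one. By Propositions 5.5 and 4.2, we may assume that $\infty\in K\subset\Gamma\cup\{\infty\}$, where $\Gamma$ has direction $e$.

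Consider a component of a regular level set. If the closure of its real part in $\overline{\mathbf H^n}$ misses some point of $K$, then the component is flat: move that point to infinity and use Proposition 4.2(i).

Suppose that the proposition is false. The image of $\phi$ is open and almost every value is regular. So there are values $c_j^\pm\to c^\pm$ and connected sets $\Sigma_j^\pm\subset\mathbf H^n$ on which $\phi=c_j^\pm$, such that the closure of each $\Sigma_j^\pm$ contains $K$.

Any Hausdorff limit of these closures is a continuum which contains $K$ and lies in $K^*\subset K$. So they converge to $K$, and $K$ is a continuum. As $K$ has at least two points, it contains an open interval $J\subset\Gamma$.

Fix one of the two signs and drop it from the notation. For $p\in J$ let
$$B_p=\{x\in\mathbf H^n:\ (X-p)\cdot e=0,\ |x-p|<1\}.$$
For $p\neq p'$, the sets $B_p$ and $B_{p'}$ together separate the midpoint of $p,p'$ from $\infty$ in a thin neighbourhood of the circle $\Gamma\cup\{\infty\}$. So, for large $j$, the connected set $\Sigma_j$ meets one of them. Thus, for all $p\in J$ with at most one exception, there are points $y^j\in\Sigma_j\cap B_p$ for infinitely many $j$. Necessarily $r_j=|y^j-p|\to0$.

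We claim that $\phi(r_j,p)\to c$. Otherwise, along a subsequence, the solutions $\phi_j(z)=\bar c\,\phi(p+r_jz)$ satisfy $\sup_j\operatorname{Re}\phi_j(e_0)<1$. But $\operatorname{Re}\phi_j\to1$ at the unit vectors $(y^j-p)/r_j$. By Harnack's inequality these vectors leave every compact subset of $\mathbf H^n$. So a subsequence converges to some $v\in S$, and $v\perp e$.

Lemma 5.2 now gives a capped blow-up of $\phi$ with centres $p+r_j(v+o(1))$ and scales $o(r_j)$. As $p\in K$, this contradicts Proposition 4.2(iii), and the claim follows.

Hence both $c^+$ and $c^-$ are cluster values of $\phi(x_0,p)$ for all but at most two points $p\in J$. This contradicts Lemma 6.1. ∎

**Theorem 6.3.** *Let $n\ge3$, and let $\phi:\mathbf H^n\to N$ be a harmonic morphism to a Riemann surface covered by the disc. Then*
$$\phi=g\circ\pi\circ\gamma ,$$
*where $\gamma$ is an isometry of $\mathbf H^n$, $\pi$ is the orthogonal projection (2), and $g$ is a holomorphic map from the upper half-plane to $N$. Conversely, every such map is a harmonic morphism.*

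**Proof.** The converse follows from (1) and (2). For the direct statement, lift $\phi$ to the disc. By Lemma 2.1 we may assume that it is a non-constant bounded solution. By Proposition 5.5 we may also assume that $K$ contains $\infty$ and a finite point. Let $e$ be as in Proposition 4.2(ii).

As $E(\phi)\ne\emptyset$, the function $\partial_0\phi$ is not identically zero. A proper analytic subset of $T$ contains at most countably many irreducible hypersurfaces. Flat components which are hyperplanes lie in $\{\partial_0\phi=0\}$. So uncountably many of the components given by Proposition 6.2 are cones.

The focus
$$\xi=Z-z_0\,\nabla_Z\phi/\partial_0\phi$$
is meromorphic on $T$ and is constant on each of these cones. Hence $d\xi\wedge d\phi$ vanishes identically.

Near a real point where $\partial_0\phi\ne0$, we can therefore write $\xi=\xi(\phi)$ with $\xi(c)$ holomorphic. The level set $\phi=c$ contains an open subset of $C_{\xi(c)}$, and so contains all of it. For regular $c$, Example 2.6 shows that $E(\phi)$ contains the hemisphere $\omega\cdot\operatorname{Im}\xi(c)<0$. By Proposition 4.2(ii), $\operatorname{Im}\xi(c)$ is parallel to $e$.

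The components of $\xi(c)$ perpendicular to $e$ are thus holomorphic and real, so they are constant. After a Euclidean motion, $\xi=(\xi_1(c),0,\dots,0)$. The equation of the cone then reads
$$\xi_1(\phi(x))=X_1\pm\mathrm i\sqrt{x_0^2+X_2^2+\dots+X_{n-1}^2}\,.$$
Reversing the $X_1$-axis if necessary, we get $d\phi\wedge d\pi=0$ on an open set, and hence on all of $\mathbf H^n$. Since $\pi$ is a submersion with connected fibres, $\phi=g\circ\pi$ with $g$ holomorphic. ∎

In particular, the theorem applies to any harmonic morphism $\mathbf H^n\to\mathbf C\cup\{\infty\}$ which omits three values.

A complex-valued function is a harmonic morphism exactly when it and its square are harmonic. Writing $P$ for the hyperbolic Poisson integral, we obtain:

**Corollary 6.4.** *A function $f\in L^\infty(\mathbf R^{n-1})$ satisfies $P[f^2]=P[f]^2$ if and only if, after a Möbius transformation,*
$$f(X)=g\Big(X_1+\mathrm i\sqrt{X_2^2+\dots+X_{n-1}^2}\Big)$$
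*almost everywhere, with $g$ bounded and holomorphic on the upper half-plane.*

**Corollary 6.5.** *Let $M$ be a complete hyperbolic manifold of dimension $n\ge3$ with a non-constant harmonic morphism to a hyperbolic Riemann surface. Then $M$ is the normal bundle of a totally geodesic surface, and the map is the projection onto that surface followed by a holomorphic map.*

**Proof.** Lift the map to $\mathbf H^n$ and apply Theorem 6.3. The plane onto which it projects is determined by the components of its fibres, being the union of their common perpendiculars. So the deck group preserves that plane. ∎

### 6.3 Maps between hyperbolic spaces

**Theorem 6.6.** *For $k\ge3$, any non-constant harmonic morphism $\phi:\mathbf H^n\to\mathbf H^k$ is the orthogonal projection onto a totally geodesic $\mathbf H^k$ followed by an isometry.*

**Proof.** As $\phi$ is real-analytic, it suffices to work on a small open set where it is a submersion. Let $u$ be a tangent vector at a point $x$ of this set. Let $Q\subset\mathbf H^k$ be any totally geodesic subspace of codimension two through $\phi(x)$ and tangent to $d\phi(u)$.

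The subspace $Q$ is a fibre of an orthogonal projection $\mathbf H^k\to\mathbf H^2$. By Theorem 6.3, applied to the composition, $\phi^{-1}(Q)$ is totally geodesic near $x$. So $\phi$ maps the geodesic tangent to $u$ into $Q$. Intersecting over all $Q$, we see that $\phi$ maps geodesics into geodesics.

In Klein coordinates, therefore, $D^2\phi=\eta\otimes D\phi+D\phi\otimes\eta$ for a $1$-form $\eta$. Since the rank is at least three, symmetry of $D^3\phi$ gives $D\eta=\eta\otimes\eta$. Hence $\eta=-d\log\ell$, with both $\ell$ and $\ell\phi$ affine. Thus $\phi$ is induced by a linear map $\Lambda:\mathbf R^{1,n}\to\mathbf R^{1,k}$.

By horizontal conformality, $\Lambda^*a$ is null whenever $a$ is a complex null covector annihilating some $\phi(x)$. Such covectors fill an open subset of the complex null cone. So $\Lambda^*$ multiplies the Lorentz form by a constant, which is positive because $\phi$ is a submersion. Hence $\Lambda$ is a multiple of an orthogonal projection onto a Lorentzian subspace followed by an isometry. ∎

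## 7. Examples

**Example 7.1.** The codomain in Theorem 6.3 cannot be replaced by any other Riemann surface. Every harmonic morphism $\mathbf R^{n-1}\to\mathbf C$, regarded as a function independent of $x_0$, satisfies (1). For instance, the fibres of $X_1+\mathrm iX_2$ have a common point at infinity, so this map does not factor through an orthogonal projection. For $n\ge5$, the map
$$(X_1+\mathrm iX_2)(X_3+\mathrm iX_4)$$
has regular fibres which are not totally geodesic. Composing with holomorphic maps gives examples into $\mathbf C\setminus\{0\}$, tori and the sphere. In particular, the number three of omitted values is sharp.

**Example 7.2.** Horizontal conformality alone does not suffice. In the ball model, a linear orthogonal projection to a plane is bounded and horizontally conformal, but only one of its fibres is totally geodesic.

Nor is the theorem local. By [7, §5], every real-analytic conformal foliation by curves of a domain of $\mathbf R^3$ is given locally by the boundary values of a bounded harmonic morphism on a half-ball in $\mathbf H^4$.

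**Example 7.3.** Both difficulties met in §§5 and 6 really occur. Let $\phi=g\circ\pi$.

If $g(\zeta)=e^{\mathrm i\zeta}\zeta/(\zeta+\mathrm i)$, then $K^*=\{\infty\}$. So Corollary 5.3 alone gives only one point of $K$.

If $g$ is a Blaschke product whose zeros accumulate at every real point, then the fibre $\phi=0$ accumulates at every point of $K$. This is why it is necessary to work with single components of level sets, as Lemma 2.2 allows.
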